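\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\bF}{\mathbf F}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\tT}{\widetilde{\mathbf T}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bX}{\mathbf X}
\newcommand{\bc}{\mathbf c}
\newcommand{\gS}{\bm\Sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\rE}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ve}{\varepsilon}
\newcommand{\eprf}{\hspace*{\fill}$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\bf\Large The Hellinger distance between general Fisher matrices and its applications to optimal high-dimensional inference}
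\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

Many comparisons of two Gaussian populations are questions about the spectrum of $\gS_1\gS_2^{-1}$. We determine how many observations are needed to tell any such spectrum from any other, when there are at least as many observations as variables. The results hold in finite samples, in every dimension $p$, and without conditions on the spectra. The first shows that linear combinations of the coefficients of the characteristic polynomial of the Fisher matrix attain the Cram\'er--Rao bound of its eigenvalues, up to an absolute factor in the sample size. The second bounds the Hellinger distance between two eigenvalue laws, from above and below, by an explicit integral over the upper half plane. The bounds match up to a factor in the sample size that is bounded for spiked models with a discrete or regularly spaced bulk, and is never more than of order $\log p$. Consequently one explicit test is optimal up to that factor among all tests, invariant or not.

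\section{Introduction}\label{sec1}

Two independent samples from $p$-variate populations with covariance matrices $\gS_1$ and $\gS_2$ are classically compared through the {\em Fisher matrix}
\begin{equation}
\bF=\bB_1\bB_2^{-1},
\end{equation}
formed from the two sample covariance matrices. For Gaussian data, the eigenvalues of $\bF$ are a maximal invariant under linear changes of coordinates. Their law depends only on the spectrum of $\bT=\gS_1\gS_2^{-1}$. Equality or proportionality of the two covariance matrices, and the presence of signals in unknown noise, are all hypotheses on this spectrum.

When $p$ is comparable to the sample sizes, inference rests largely on central limit theorems for linear spectral statistics $\mathrm{tr}f(\bF)$. Following Bai and Silverstein \cite{BS04}, such a theorem was proved by Zheng \cite{Z12} for $\bT=\mathbf I$. Zheng, Bai and Yao \cite{ZBY} extended it to general $\bT$ in order to compute power functions and confidence intervals. A central limit theorem describes a statistic that has already been chosen. It does not say how much the data reveal about the spectrum, or which statistic extracts this information.

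These questions are hard because the density of the eigenvalues involves an integral over the orthogonal group (James \cite{J64}). For fixed $p$, Sheena \cite{S12} expanded the information in Wishart eigenvalues, but the expansion breaks down when population eigenvalues are close. In high dimension, Onatski, Moreira and Hallin \cite{OMH13,OMH14} and Johnstone and Onatski \cite{JO20} found exact asymptotic power envelopes for the identity against finite-rank alternatives; \cite{JO20} includes Fisher matrices with one spike. Cai and Ma \cite{CM13} found the rate for testing the identity in Frobenius norm. For a general null spectrum, Dobriban \cite{D17} optimized over linear spectral statistics, without bounding the power of other tests. Kong and Valiant \cite{KV17} gave guarantees for estimating a covariance spectrum. Worst-case rates have recently been obtained for the parallel problem of quantum spectra \cite{FOW,W26,BST}. To our knowledge, no earlier result treats an arbitrary pair of spectra.

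Our main contribution is a formula for this general problem. Let $h$ be the argument of the ratio of the two population characteristic polynomials. We show that the Hellinger distance between the eigenvalue laws is governed by
\[
\Big(\int_{U_n}h(x+iy)^2\,\frac{dx\,dy}{y^2}\Big)^{1/2},
\]
where $U_n$ is an explicit region of the upper half plane that grows with the sample size $n$. The two spectra may differ in every eigenvalue. They may contain clusters at many scales, and outliers on either side of the phase transition of \cite{BBP}. We also show that a statistic linear in the characteristic polynomial of $\bF$ is always nearly optimal. This is in the spirit of Valiant and Valiant's theorem on linear estimators for discrete distributions \cite{VV11}. Unlike \cite{OMH13,OMH14,JO20}, we do not obtain sharp constants.

The proofs never evaluate the orthogonal integral. They start from an identity: differentiating an invariant function along a cycle of matrix entries gives a divided difference of its gradient. Newton's interpolation formula then moves a perturbation from one set of eigenvalues to another. Cycle statistics were used for spectrum estimation in \cite{KV17} and for spiked likelihood ratios by Banerjee and Ma \cite{BM18}. Our estimator of the characteristic polynomial is a deconvolution in the finite free sense of \cite{MSS}; see also \cite{RMYD}.

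Section~\ref{sec2} introduces the model and the efficiency theorem, and Section~\ref{sec3} states the main result. Section~\ref{sec4} explains how to compute the test. Section~\ref{sec5} gives the applications. The proofs are in Appendix~\ref{app}.

\section{Efficiency of the characteristic polynomial of general Fisher matrices}\label{sec2}

We work under two assumptions.
\begin{description}
\item[Assumption {[A]}] The matrices $n_i\bB_i$, $i=1,2$, are independent real Wishart matrices with $n_i$ degrees of freedom and positive definite covariance matrices $\gS_i$.
\item[Assumption {[B]}] The samples are labelled so that $n_1\le n_2$, and $n:=n_1\ge p$.
\end{description}
The letters $c,C$ denote positive absolute constants that may change from line to line. Let $t_1,\dots,t_p$ be the eigenvalues of $\bT$. For $S\subset\{1,\dots,p\}$ put
\[
t_S=\prod_{j\in S}t_j,\qquad \chi_S(z)=\prod_{j\in S}(z-t_j),\qquad \chi(z)=\det(z-\bT).
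\]
Let $e_k(\bF)$ be the $k$th elementary symmetric function of the eigenvalues of $\bF$. We estimate $\chi$ by
\begin{equation}\label{chihat}
\widehat\chi(z)=\sum_{k=0}^p(-1)^kz^{p-k}\,e_k(\bF)\prod_{i=0}^{k-1}\frac{n_1(n_2-p-1+i)}{n_2(n_1-i)} .
\end{equation}
For a linear functional $\ell$ on real polynomials of degree at most $p$, and $r>0$, define
\begin{equation}\label{Q}
Q_{\bT,r}(\ell)=\sum_{S\ne\emptyset}\frac{|S|!}{r^{|S|}}\;\ell(t_S\chi_{S^c})^2 .
\end{equation}

\begin{thm}\label{thm1}
There is an absolute constant $C_1\ge1$ such that the following hold under Assumptions [A] and [B], for every $\bT$.
\begin{enumerate}
\item[(i)] If $n\ge C_1p$, then $\rE\,\ell(\widehat\chi)=\ell(\chi)$ and $\Var\,\ell(\widehat\chi)\le Q_{\bT,n/C_1}(\ell)$ for every $\ell$.
\item[(ii)] Let $\varphi$ be any function of the eigenvalues of $\bF$ with finite variance at $\bT$. There is an $\ell$ such that $\ell(\chi)$ and $\rE\varphi$, as functions of $(t_1,\dots,t_p)$, have the same gradient at $\bT$, and $\Var\,\varphi\ge Q_{\bT,12n}(\ell)$.
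\end{enumerate}
\end{thm}

Thus, with $12C_1$ times as many observations, some $\ell(\widehat\chi)$ has the same first-order response as $\varphi$ to every change of the spectrum, and no larger variance.

\section{Hellinger distance between general Fisher matrices}\label{sec3}

Let $\tT$ be a second population matrix, with eigenvalues $\tilde t_j$ and characteristic polynomial $\tilde\chi$. For densities put $H(g,\tilde g)=\|\sqrt g-\sqrt{\tilde g}\|_2$. Let $H(\bT,\tT)$ be this distance between the two laws of the eigenvalues of $\bF$. For $z=x+iy\in\mathbb C^+$ define
\begin{equation}
h(z)=\sum_{j=1}^p\{\arg(z-\tilde t_j)-\arg(z-t_j)\},
\end{equation}
with arguments in $(0,\pi)$. Up to the factor $\pi$, this is the Poisson integral of the difference of the two eigenvalue counting functions. Let $\rho_1(z)\ge\dots\ge\rho_{2p}(z)$ be the values of $|z|t/|z-t|^2$ as $t$ runs through the eigenvalues of $\bT$ and $\tT$. Put
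\[
\kappa(z)=\sum_k\rho_k(z),\qquad \kappa^*(z)=\max_k k\rho_k(z),\qquad L=\sup_{z\in\mathbb C^+}\frac{\kappa(z)}{\kappa^*(z)} .
\]
With $U_r=\{\kappa\le r\}$ and $U_r^*=\{\kappa^*\le r\}$, define
\begin{equation}\label{D}
\cD_r=\Big(\int_{U_r}h^2\,\frac{dx\,dy}{y^2}\Big)^{1/2},\qquad
\cD^*_r=\Big(\int_{U^*_r}h^2\,\frac{dx\,dy}{y^2}\Big)^{1/2}.
\end{equation}
Both increase with $r$, and $\cD_r\le\cD_r^*\le\cD_{Lr}$. The following is our main result.

\begin{thm}\label{thm2}
Under Assumptions [A] and [B], for every pair $\bT,\tT$,
\begin{equation}\label{upper}
H(\bT,\tT)\le C\,\cD^*_{Cn}\le C\,\cD_{CLn}.
\end{equation}
The same bound holds for the eigenvalues of $\bB_1\gS_2^{-1}$. If $n\ge Cp$, then also
\begin{equation}\label{lower}
H(\bT,\tT)\ge c\min\{1,\cD_{n/C}\}.
\end{equation}
\end{thm}

The only quantity separating the two bounds that is not an absolute constant is $L$.

\begin{prop}\label{propL}
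Always $L\le1+\log(2p)$. Suppose that the $2p$ eigenvalues can be divided into $s$ families of the following kinds:
\begin{enumerate}
\item[(a)] one value, with any multiplicity;
\item[(b)] points whose ratios are at most $K$, and whose consecutive gaps have ratios at most $K$.
\end{enumerate}
Then $L\le s\,C(K)$, where $C(K)$ depends only on $K$.
\end{prop}

So $L$ is bounded for any bounded number of spikes added to a bulk that has boundedly many distinct values. The same is true if the bulk consists of the quantiles of a density bounded above and below on a compact interval of $(0,\infty)$.

\begin{rem}\rm
For $n\ge p$, the condition $\kappa(z)\le n$ is equivalent, up to constants, to $\sum t^2/|z-t|^2\le n$. For real $z$, this is the form of the condition that describes the complement of the limiting support \cite{SC95} and the spikes that produce outliers \cite{BY12}. Theorem~\ref{thm2} says that the data see the population spectrum only from this region.
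\end{rem}

\begin{rem}\rm
As an illustration, let $\bT=\mathbf I$ and $\tilde t_j=1+\delta_j$, with $\max|\delta_j|\ll\sqrt{p/n}\ll1$. Then $U_n$ is roughly the exterior of a half disc around $1$ with radius of order $\sqrt{p/n}$. There $h(z)=-\Im\sum_kk^{-1}(z-1)^{-k}\sum_j\delta_j^k$. The $k$th power sum therefore enters with a weight of order $(n/p)^{k/2}$, which is the scaling found for spikes in \cite{OMH13,JO20}.
\end{rem}

\section{Evaluation of the test statistic}\label{sec4}

Although \eqref{Q} has $2^p-1$ terms, it can be evaluated in polynomially many operations. Let $\mathbf l=(\ell(z^i))_{0\le i<p}$. Since $k!=\int_0^\infty s^ke^{-s}ds$, we have $Q_{\bT,r}(\ell)=\mathbf l^{\top}\bK_{\bT,r}\mathbf l$, where $\bK_{\bT,r}$ is the $p\times p$ matrix of coefficients of the polynomial
\begin{equation}\label{K}
\int_0^\infty e^{-s}\prod_{j=1}^p\Big\{(z-t_j)(\zeta-t_j)+\frac{s\,t_j^2}{r}\Big\}\,ds-\chi(z)\chi(\zeta).
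\end{equation}
This matrix is positive definite, because the $\chi_{S^c}$ include a polynomial of each degree below $p$. Let $\bc,\tilde\bc,\widehat\bc\in\mathbb R^p$ collect the coefficients of $1,z,\dots,z^{p-1}$ in $\chi,\tilde\chi,\widehat\chi$, and put
\begin{equation}\label{M}
M_r^2=(\tilde\bc-\bc)^\top(\bK_{\bT,r}+\bK_{\tT,r})^{-1}(\tilde\bc-\bc)
=\sup_\ell\frac{\ell(\tilde\chi-\chi)^2}{Q_{\bT,r}(\ell)+Q_{\tT,r}(\ell)} .
\end{equation}

\subsubsection*{Algorithm 1: testing the spectrum of $\bT$ against that of $\tT$}

\noindent{\em Step 1.} Compute $\widehat\bc$ from \eqref{chihat}.

\noindent{\em Step 2.} With $r=n/C_1$, compute $\mathbf l=(\bK_{\bT,r}+\bK_{\tT,r})^{-1}(\tilde\bc-\bc)$ from \eqref{K}.

\noindent{\em Step 3.} Decide for $\tT$ if $\mathbf l^\top\{\widehat\bc-(\bc+\tilde\bc)/2\}>0$.

\medskip
Let $n\ge C_1p$. By Theorem~\ref{thm1}(i), the two means of $\mathbf l^\top\widehat\bc$ differ by $M_r^2$, and its two variances add up to at most $M_r^2$. By Chebyshev's inequality, both error probabilities are at most $4/M_r^2$.

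\section{Applications to high-dimensional inference}\label{sec5}

\subsection{Sample size for testing two arbitrary spectra}

Fix two different spectra and consider
\[
H_0:\ \gS_1\gS_2^{-1}\text{ has the spectrum of }\bT,\qquad
H_1:\ \gS_1\gS_2^{-1}\text{ has the spectrum of }\tT,
\]
with $\gS_1,\gS_2$ otherwise unknown. Let $n^*$ be the least $n\ge p$ for which some test, with $n_1=n_2=n$, has both error probabilities uniformly at most $1/10$. The test need not be invariant.

\begin{cor}\label{cor1}
There is an absolute constant $c_0>0$ such that $n_0=\inf\{r\ge p:\cD_r\ge c_0\}$ satisfies
\[
\frac{n_0}{CL}\le n^*\le Cn_0 .
\]
The upper bound is attained by Algorithm 1.
\end{cor}

When $L$ is bounded, this gives the exact order of $n^*$. For every pair of spectra, it gives $n^*$ up to a factor of order $\log(2p)$.

\subsection{Information and confidence sets for $\theta$ in $\bT(\theta)$}

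Suppose, as in \cite{ZBY}, that the spectrum depends on a real parameter $\theta$, and let the $t_j(\theta)$ be differentiable. The Fisher information of the eigenvalues of $\bF$ is $I(\theta)=\sup_\varphi(\partial_\theta\rE\varphi)^2/\Var\,\varphi$. With $\dot\bc=\partial_\theta\bc$, Theorem~\ref{thm1} gives, for $n\ge C_1p$,
\begin{equation}\label{info}
I_-(\theta):=\dot\bc^\top\bK_{\bT(\theta),n/C_1}^{-1}\dot\bc\ \le\ I(\theta)\ \le\ \dot\bc^\top\bK_{\bT(\theta),12n}^{-1}\dot\bc .
\end{equation}
No factor $L$ appears here. By Chebyshev's inequality, the set
\[
\Big\{\theta:\ \big|\dot\bc^\top\bK_{\bT(\theta),n/C_1}^{-1}\{\widehat\bc-\bc(\theta)\}\big|\le\sqrt{I_-(\theta)/\alpha}\Big\}
\]
has coverage at least $1-\alpha$ in finite samples. In the other direction, take any confidence set of level $1-\alpha$ based on the eigenvalues. By \eqref{upper}, when $\theta$ is true, this set contains $\tilde\theta$ with probability at least $1-\alpha-C\cD^*_{Cn}$, computed for the pair $\bT(\theta),\bT(\tilde\theta)$.

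\section{Concluding remarks}

We have expressed the distance between the eigenvalue laws of two general Fisher matrices through the two population spectra, and found one statistic that is nearly optimal for all of them.

Three limitations remain. The data are Gaussian. The absolute constants are large and have not been optimized, so in practice $r$ and the critical value in Algorithm 1 should be chosen by simulation. Finally, we do not know whether $L$ can be removed from \eqref{upper}. By \eqref{info}, the statistic $\widehat\chi$ suffers no such loss against infinitesimal alternatives.

\appendix
\section{Appendix: Proofs}\label{app}

\subsection{Some useful identities}

Let $a\in(0,\infty)^p$, and let $\bX$ be an $n\times p$ matrix with independent columns $N(0,a_j\mathbf I_n)$. For an index set $B$, let $g_a^B$ be the density of the eigenvalues of $\bX_B^\top\bX_B$. We omit $B$ when it is clear. Two reductions will be used, in each of which the Markov kernel does not depend on the parameter.
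\begin{enumerate}
\item[(R1)] The law of the eigenvalues of $\bF$ is the image of $g_t$ under a Markov kernel. Indeed, we may take $\gS_2=\mathbf I$, and then $\bB_2$ is orthogonally invariant.
\item[(R2)] If $B$ is the disjoint union of sets $B_i$, then $g_a^B$ is the image of $\bigotimes_ig_a^{B_i}$ under a Markov kernel. Indeed, $\bX_B\bX_B^\top$ is the sum of the independent, orthogonally invariant matrices $\bX_{B_i}\bX_{B_i}^\top$.
\end{enumerate}
For a signed density $v$ put $\|v\|_g=(\int v^2/g)^{1/2}$. Applying one Markov kernel to both arguments does not increase $\|v\|_g$, the $L^1$ distance or $H$.

When the parameter is $a$, we write $\chi_S=\prod_{j\in S}(z-a_j)$. For distinct $a_j$, define the divided difference of the gradient,
\[
D_S=\sum_{j\in S}\frac1{\chi_S'(a_j)}\,\frac{\partial}{\partial a_j}.
\]
A {\em cycle system} $\sigma$ in $B$ is a permutation of a subset of $B$, called its support; fixed points count as cycles. In set notation, a cycle $\gamma$ or a system $\sigma$ stands for its support. Put $D_\sigma=\prod_\gamma D_\gamma$, the product over the cycles of $\sigma$.

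\begin{lem}\label{lemcyc}
Let $g=g_a^B$. Then $D_\sigma g$ extends continuously to all $a$, and for real coefficients $b_\sigma$,
\[
\Big\|\sum_\sigma b_\sigma D_\sigma g\Big\|_g^2\le\sum_\sigma b_\sigma^2\prod_{j\in\sigma}\frac{6n}{a_j^2}.
\]
\end{lem}

\noindent{\bf Proof.} Let $\psi_{\gS}$ be the joint density of $n$ independent $N(0,\gS)$ rows. Let $u(\gS)$ be the mean of a bounded function of the sample eigenvalues. It is smooth and depends only on the eigenvalues of $\gS$. With $\mathbf E_{jk}$ the matrix units, put
\[
\gS=\mathrm{diag}(a)+\sum_{j\in\sigma}s_j(\mathbf E_{j\sigma(j)}+\mathbf E_{\sigma(j)j}),\qquad
\partial_\sigma=\prod_{j\in\sigma}\frac\partial{\partial s_j}\Big|_{s=0}.
\]
This matrix is block diagonal. Modulo the squares $s_j^2$, the block of a cycle $\gamma$ has characteristic polynomial $\chi_\gamma-2\prod_{i\in\gamma}s_i$; this includes cycles of length one and two. So, modulo squares, its eigenvalues are $a_j+2\prod_{i\in\gamma}s_i/\chi_\gamma'(a_j)$. If $\sigma$ has $k$ cycles, it follows that $\partial_\sigma u=2^kD_\sigma u$. Hence $D_\sigma g$ is the image of $2^{-k}\partial_\sigma\psi$, which gives the continuous extension.

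By the heat equation, $\partial/\partial s_j$ acts on $\psi$ as $\sum_i\partial^2/\partial x_{ij}\partial x_{i\sigma(j)}$. Therefore $\partial_\sigma\psi/\psi=W_\sigma\prod_{j\in\sigma}a_j^{-1}$, where $W_\sigma$ is the Wick product of $\prod_{j\in\sigma}\langle\xi_j,\xi_{\sigma(j)}\rangle$ and the $\xi_j$ are the standardized columns. Systems with different supports give orthogonal $W_\sigma$.

Fix a support of size $m$. Each permutation of it gives a different perfect matching of $2m$ points, two for each column. By Wick's formula, $\rE W_\sigma W_\tau$ is a sum over the $2^m$ ways to identify the two points of each column. Each term is $n$ raised to the number of loops formed by the two matchings. The sum of $n^{\rm loops}$ over all choices of the second matching is $n(n+2)\cdots(n+2m-2)\le(3n)^m$. So the Gram matrix of the $W_\sigma$ has nonnegative entries and row sums at most $(6n)^m$. The lemma follows.\eprf

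Call $f$ a {\em perturbation} if it is a linear functional on real polynomials with $f(1)=0$. Write $f\langle V'\rangle=f(V)$. If $l_j$, $j\in B$, are the Lagrange basis polynomials of the nodes $a_j$, $j\in B$, put
\[
\cN_B(f)=\sum_{j\in B}f\langle l_j\rangle\frac\partial{\partial a_j},\qquad \cN_\emptyset(f)=0 .
\]
Directly from the definition,
\begin{equation}\label{exact}
f(V)=\sum_{j\in B}\eta_jV'(a_j)\quad\Longrightarrow\quad\cN_B(f)=\sum_{j\in B}\eta_j\frac\partial{\partial a_j}.
\end{equation}
For every ordering $j_1,j_2,\dots$ of $B$, Newton's interpolation formula reads
\begin{equation}\label{newton}
\cN_B(f)=\sum_{m\ge1}f\langle\chi_{\{j_1,\dots,j_{m-1}\}}\rangle\,D_{\{j_1,\dots,j_m\}} .
\end{equation}
Average over the orderings and collect the $m$ rotations of each cycle. Since $\sum_{j\in\gamma}\chi_{\gamma\setminus j}=\chi_\gamma'$, we obtain, with $(N)_m=N(N-1)\cdots(N-m+1)$,
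\begin{equation}\label{avg}
\cN_B(f)=\sum_{\text{cycles }\gamma\text{ in }B}\frac{f(\chi_\gamma)}{(|B|)_{|\gamma|}}\,D_\gamma .
\end{equation}
Applied to $g_a$, these identities and those derived from them extend by continuity to repeated $a_j$.

\subsection{Proof of Theorem \ref{thm1}}

{\bf Part (i).} Take $\gS_1=\mathrm{diag}(t)$ and $\gS_2=\mathbf I$, and put $\mathbf A_i=n_i\bB_i$. Let $P$ be the true law. Let $P^\circ$ be the law under which $\mathbf A_2$ has $m=n_2-2$ degrees of freedom, so that $dP/dP^\circ=d:=\det\mathbf A_2/(m)_p$. Under $P^\circ$, stack the two samples in an $(n_1+m)\times p$ matrix $\mathbf Z$. For a set $B$ of columns put
\[
\Pi_B(z)=\sum_{k+l=|B|}\frac{(-1)^kz^l}{(n_1)_k(m)_l}\sum_K(\det\mathbf Z_{K,B})^2,
\]
where $K$ runs through the sets of $k$ rows of the first sample and $l$ rows of the second. Write $\Pi$ when $B$ contains all columns. The Cauchy--Binet formula for $\det(z\mathbf A_2-\mathbf A_1)$ shows that $\Pi=d\,\widehat\chi$.

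Expand each determinant along column $j$ and integrate out that column. A row set of type $(k,l)$ can be extended in $n_1-k$ ways in the first sample and in $m-l$ ways in the second. Hence $\Pi_B$ becomes $(z-t_j)\Pi_{B\setminus j}$. In particular $\rE\widehat\chi=\rE^\circ\Pi=\chi$.

For the variance we may assume $\ell(\chi)=0$, by subtracting from $\ell$ a multiple of the coefficient of $z^p$. The variable $\ell(\Pi)$ is a quadratic form in each column. By the preceding paragraph, its Hoeffding component $Y_B$ for the columns in $B$ is the top Wiener chaos component of $\ell(\chi_{B^c}\Pi_B)$. This has degree $2b$, where $b=|B|$.

In terms of the standardized columns, $\det\mathbf Z_{K,B}=\langle v_K,\bigotimes_{j\in B}\xi_j\rangle$, where the tensors $v_K$ are orthogonal and $|v_K|^2=k!\,l!\,e_k(B)$. Here $e_k(B)$ is the $k$th elementary symmetric function of $(t_j)_{j\in B}$. Since $\rE\langle\mathcal A,\bigotimes_j(\xi_j\xi_j^\top-\mathbf I)\rangle^2\le2^b\|\mathcal A\|_{\rm HS}^2$ for every tensor $\mathcal A$,
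\[
\rE^\circ Y_B^2\le2^b\sum_{k+l=b}\frac{k!\,l!}{(n_1)_k(m)_l}\;\ell\big(e_k(B)z^l\chi_{B^c}\big)^2 .
\]
Writing $z=(z-t_j)+t_j$ gives $e_k(B)z^l\chi_{B^c}=\sum_{S\subset B}\binom{|S|}kt_S\chi_{S^c}$. Therefore
\[
\rE^\circ Y_B^2\le b!\,(C/n)^b\sum_{\emptyset\ne S\subset B}\ell(t_S\chi_{S^c})^2 .
\]
Nelson's inequality \cite{J97} states that $\|\sum_kY_k\|_4^2\le\sum_k3^k\|Y_k\|_2^2$ when $Y_k$ belongs to the $k$th chaos. Also $\rE^\circ d^{-2}\le C$, because $d$ is a product of $p$ independent normalized chi-square variables with at least $n/2$ degrees of freedom each. Hence
\[
\rE\,\ell(\widehat\chi)^2=\rE^\circ\frac{\ell(\Pi)^2}d\le C\sum_B9^{|B|}\rE^\circ Y_B^2
\le\sum_{S\ne\emptyset}\ell(t_S\chi_{S^c})^2\sum_{B\supset S}|B|!\Big(\frac Cn\Big)^{|B|}.
\]
As $(s+j)!\le2^{s+j}s!j!$, the inner sum is at most $|S|!(2C/n)^{|S|}\sum_{j\ge0}(2Cp/n)^j$. This proves (i) for large $C_1$.

\medskip\noindent{\bf Part (ii).} By (R1), $u(t)=\rE\varphi$ equals $\int\bar\varphi\,g_t$ for a function $\bar\varphi$ with no larger variance. It is smooth near $t$. For distinct $t_j$, define $\ell$ by $\ell(\chi_{\{j\}^c})=-\partial u/\partial t_j$ and $\ell(z^p)=0$. Then the gradients agree, and partial fractions give $\ell(\chi_{S^c})=-D_Su$ for all $S\ne\emptyset$. The sets $S=\{1,\dots,m\}$ determine $\ell$ continuously, so these relations extend to repeated $t_j$.

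A set $S$ carries $(|S|-1)!$ cycles, and $\int D_Sg=0$. Lemma~\ref{lemcyc} and duality give
\[
\Var\,\varphi\ge\sum_{S\ne\emptyset}\frac{(|S|-1)!}{(6n)^{|S|}}(t_SD_Su)^2\ge Q_{\bT,12n}(\ell).
\]
This completes the proof.\eprf

\subsection{Proof of Theorem \ref{thm2}}

\subsubsection{The lower bound}

\begin{lem}\label{lemM}
If $r\ge p$, then $M_{16r}\ge c\min\{1,\cD_r\}$.
\end{lem}

\noindent{\bf Proof.} Assume $M=M_{16r}\le1/2$. Put $R_j=t_j/(z-t_j)$ and $R_S=\prod_{j\in S}R_j$. By \eqref{M} and duality, $\tilde\chi-\chi=\chi\phi-\tilde\chi\tilde\phi$, where
\[
\phi=\sum_{S\ne\emptyset}b_S\Big(\frac{|S|!}{(16r)^{|S|}}\Big)^{1/2}R_S,\qquad b_S\in\mathbb R,\quad\sum_Sb_S^2\le M^2,
\]
and $\tilde\phi$ has the same form for $\tT$. Since $|R_j|^2\le1+2|z|t_j/|z-t_j|^2$, we have $\sum_j|R_j|^2\le3r$ on $U_r$. There $|\phi|^2\le M^2\sum_{m\ge1}(3/16)^m\le1/16$, and likewise for $\tilde\phi$.

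The set $U_r$ is connected, since $\kappa$ decreases with $\arg z$ and $\kappa\le p$ in the second quadrant. Also $h,\phi,\tilde\phi$ vanish at infinity. So $h=\arg(1+\phi)-\arg(1+\tilde\phi)$ on $U_r$, and $|h|\le C(|\Im\phi|+|\Im\tilde\phi|)$.

From $|\sin\sum\theta_j|\le\sum|\sin\theta_j|$ we get $|\Im\phi|/y\le\sum_S|b_S|\psi_S$, where
\[
\psi_S(z)=\Big(\frac{|S|!}{(16r)^{|S|}}\Big)^{1/2}|R_S(z)|\sum_{j\in S}\frac1{|z-t_j|}.
\]
For $z,\zeta\in U_r$, the inequality $|z-\bar\zeta|\le|z-t_j|+|\zeta-t_j|$ gives
\[
\sum_j\frac{|R_j(z)R_j(\zeta)|}{|z-t_j|}\le\frac{6r}{|z-\bar\zeta|},\qquad
\sum_j\frac{|R_j(z)R_j(\zeta)|}{|z-t_j||\zeta-t_j|}\le\frac{12r}{|z-\bar\zeta|^2}.
\]
Bounding $m!$ times the sum over $|S|=m$ by the sum over all $m$-tuples, we obtain
\[
\sum_S\psi_S(z)\psi_S(\zeta)\le\frac1{|z-\bar\zeta|^2}\sum_m4m^2\Big(\frac3{16}\Big)^m .
\]
The kernel $|z-\bar\zeta|^{-2}$ is bounded on $L^2(\mathbb C^+)$ by Schur's test, since it maps $y^{-1/2}$ to $\pi^2y^{-1/2}$. Hence $\int_{U_r}(\Im\phi/y)^2dx\,dy\le CM^2$. The same holds for $\tilde\phi$, and so $\cD_r\le CM$.\eprf

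Suppose a statistic has means differing by $\mu$ and variances adding up to $s^2$ under the two laws. Centering it at the midpoint and applying Cauchy--Schwarz gives $|\mu|\le H\sqrt{2s^2+\mu^2}$. For the statistic of Algorithm 1 this yields $H\ge c\min\{1,M_{n/C_1}\}$. Lemma~\ref{lemM} now proves \eqref{lower}.

\subsubsection{Imitating a perturbation by a differential operator}

The plan for \eqref{upper} is as follows. We cut the two spectra into groups, each too narrow to be resolved with $n$ observations. Each cut creates an error that may be large, but enters the two adjacent groups with opposite signs. We imitate these errors by differential operators acting on $g_t$. This produces one signed density that is close to $g_t$ when its factors are collected by cuts, and close to $g_{\tilde t}$ when they are collected by groups.

For a perturbation $\beta$, let $\|\beta\|_{x,r}$ be the supremum of $|\beta(V)|$ over real polynomials bounded by one on the disc $|z-x|\le r$. We write $\|\beta\|$ once a disc has been assigned to $\beta$. An index set $Z$ is {\em $\delta$-adapted} to a disc if
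\[
|z-a_j|\le\delta\,a_j\sqrt{|Z|/n}\qquad\text{for all $j\in Z$ and all $z$ in the disc.}
\]
Define
\[
\cT_Z(\beta)=\sum_{\sigma\text{ in }Z}\omega_\sigma D_\sigma,\qquad
\omega_\sigma=\frac1{(|Z|)_{|\sigma|}}\prod_{\text{cycles }\gamma\text{ of }\sigma}\beta(\chi_\gamma),
\]
where the empty system contributes the identity. Thus $\int\cT_Z(\beta)g=1$. Since $(N)_{m+m'}=(N)_m(N-m)_{m'}$, \eqref{avg} gives
\begin{equation}\label{Tder}
\frac d{ds}\Big|_{s=0}\cT_Z(\beta+sf)=\sum_\sigma\omega_\sigma D_\sigma\,\cN_{Z\setminus\sigma}(f).
\end{equation}
For disjoint sets $Z,Z'$ carrying perturbations $\beta,\beta'$, with weights $\omega,\omega'$, put
\[
\cR_{Z,Z'}(f)=\sum_{\sigma\text{ in }Z}\ \sum_{\sigma'\text{ in }Z'}\omega_\sigma\omega'_{\sigma'}D_\sigma D_{\sigma'}
\big\{\cN_{(Z\setminus\sigma)\cup(Z'\setminus\sigma')}(f)-\cN_{Z\setminus\sigma}(f)\big\}.
\]
This operator is the error in two operations. The first is a {\em transfer} between two sets. By \eqref{Tder},
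\begin{equation}\label{transfer}
\frac d{ds}\cT_Z(\beta+sf)\cT_{Z'}(\beta'-sf)=\cR_{Z',Z}(f)-\cR_{Z,Z'}(f),
\end{equation}
with the weights evaluated at $s$. The second is a {\em compensated motion}. Let $b(s)=(b_j(s))_{j\in G}$ be a path along which the coordinates in $Z\subset G$ are fixed. Put $\nu_s(V)=\sum_jV(b_j(s))$ and let $\dot\beta_s=-\dot\nu_s$. By \eqref{exact} and \eqref{Tder},
\begin{equation}\label{motion}
\frac d{ds}\cT_Z(\beta_s)g^G_{b(s)}=\cR_{Z,G\setminus Z}(\dot\nu_s)\,g^G_{b(s)},
\end{equation}
where $G\setminus Z$ carries $\beta'=0$.

\begin{lem}\label{lemT}
Let $\delta\le1/20$, and let $g=g_a^B$ with $B\supset Z\cup Z'$.
\begin{enumerate}
\item[(a)] If $Z$ is $\delta$-adapted to the disc of $\beta$, then $\|\cN_Z(\beta)g\|_g\le\|\beta\|$ and $\|\cT_Z(\beta)g-g\|_g^2\le e^{\|\beta\|^2}-1$.
\item[(b)] Let $Z$ be $\delta$-adapted to the discs of $\beta$ and $f$, and $Z'$ to those of $\beta'$ and $f$. If $\|\beta\|,\|\beta'\|\le E$, then
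$\|\cR_{Z,Z'}(f)g\|_g\le\|f\|\,e^{E^2}(20\delta)^{|Z|+1}$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} Put $N=|Z|$ and $N'=|Z'|$. We use $(N)_m\ge(N/e)^m$.

(a) A system with $m$ points and $k$ cycles has $|\omega_\sigma|\le\|\beta\|^k(N)_m^{-1}\prod_{j\in\sigma}\delta a_j\sqrt{N/n}$. There are at most $(N)_m2^m/k!$ such systems. Indeed, writing the cycles one after another, in any order, gives a list of $m$ distinct indices with marked breaks. By Lemma~\ref{lemcyc}, their contribution to the squared norm is at most $(12e\delta^2)^m\|\beta\|^{2k}/k!$. Sum over $m\ge1$, with $k=1$ for the first claim and $k\ge1$ for the second.

(b) Apply \eqref{newton} to an ordering that lists $Z\setminus\sigma$ first and $Z'\setminus\sigma'$ afterwards, each in uniformly random order. The initial terms add up to $\cN_{Z\setminus\sigma}(f)$ and cancel. Each remaining term is indexed by $\sigma$, $\sigma'$ and a list consisting of all of $Z\setminus\sigma$ followed by at least one index of $Z'\setminus\sigma'$. Close this list into a cycle. Together with $\sigma$ and $\sigma'$, it forms a system $\tau$ that covers all of $Z$ and $m\ge1$ indices of $Z'$. Each $\tau$ arises from at most $N+m$ terms, as a term is determined by $\tau$ and the first index of its list.

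Let $\sigma,\sigma'$ have $k,k'$ cycles. The coefficient of $D_\tau$ in such a term has modulus at most
\[
\frac{\|f\|\,E^{k+k'}}{N!\,(N')_m}\prod_{j\in Z}\delta a_j\sqrt{N/n}\prod_{j\in\tau\cap Z'}\delta a_j\sqrt{N'/n}.
\]
Here the factor of the last index of the list comes from taking the primitive in $f\langle\cdot\rangle$: this costs the radius of the disc, which is at most $\sup_z|z-a_j|$. As in (a), there are at most $N!(N')_m2^{N+m}/(k!k'!)$ terms with given $m,k,k'$. Cauchy--Schwarz and Lemma~\ref{lemcyc} bound the squared norm by
\[
\|f\|^2e^{2E^2}\sum_{m\ge1}(N+m)(12e\delta^2)^{N+m}\le\|f\|^2e^{2E^2}(400\delta^2)^{N+1}.
\]
This proves the lemma.\eprf

\subsubsection{A short path inside one group}

Moving each eigenvalue straight to its target may destroy the cancellations between the two spectra. The next lemma uses higher-order versions of the transfers of Hardy, Littlewood and P\'olya \cite{HLP}.

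\begin{lem}\label{lempath}
Let $a,\tilde a\in\mathbb R^N$ have $2N$ distinct coordinates within distance $40w$ of $x$. Put $\Delta(V)=\sum_j\{V(\tilde a_j)-V(a_j)\}$, and let $\Lambda\ge800$. There is a path from a rearrangement of $\tilde a$ to $a$, staying within distance $40w$ of $x$, with at most $N$ smooth pieces. The set of moving coordinates is constant on each piece, and its size never increases. The pieces on which exactly $m$ coordinates move satisfy, in total,
\[
\int\|\dot\nu_s\|_{x,\Lambda w}\,ds\le(400/\Lambda)^m\|\Delta\|_{x,60w}.
\]
\end{lem}

\noindent{\bf Proof.} Sort both vectors. Coordinate $j$ will move monotonically from $\tilde a_j$ to $a_j$. Split the coordinates that have not yet arrived into maximal runs of consecutive ones with the same direction. Because the vectors are sorted, the remaining trajectories of different runs lie in disjoint intervals, in the order of the runs.

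If there are $m$ runs, choose one coordinate from each, at positions $x_1<\dots<x_m$, and let
\[
\dot x_i=\pm\prod_{l\ne i}(x_i-x_l)^{-1}.
\]
These velocities alternate in sign, so one choice of the common sign moves all of them toward their targets. Continue until one of them arrives, and repeat. The number of runs never increases, and the common sign is unchanged as long as that number is unchanged.

On such a piece, $\pm\dot\nu_s(V)$ is the divided difference $V'[x_1,\dots,x_m]$. It equals $0$ if $\deg V'<m-1$, and $1$ if $V'$ is monic of degree $m-1$. Cauchy's estimate gives $\|\dot\nu_s\|_{x,\Lambda w}\le m\{2/(\Lambda w)\}^m$.

It remains to bound the total duration $\tau_m$ of these pieces. At the first time when there are $m$ runs, choose $V$ with $V(x)=0$ and $V'$ monic of degree $m-1$, with one root between each two successive runs. Then $\nu_s(V)$ is constant before this time and changes at unit speed while there are $m$ runs. Afterwards it continues in the same direction, since every later motion of a coordinate changes $V$ with the same sign. Hence $\tau_m\le|\Delta(V)|\le(100w)^m\|\Delta\|_{x,60w}$.\eprf

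\subsubsection{Cutting the spectra into groups}

From now on $\Lambda$ is a large number, to be fixed at the end. Until then, $c$ and $C$ do not depend on it.

\begin{lem}\label{lemcut}
There is an absolute constant $C_2$ with the following property. Suppose $\cD:=\cD^*_{C_2\Lambda^4n}\le c$. Then there are centres $c_1<\dots<c_R$, widths $w_k\le2c_k/\Lambda^2$, and numbers $\ve_k$ with $\sum\ve_k^2\le C\cD^2$. They satisfy $N_k:=\Lambda^4nw_k^2/c_k^2\ge1$, and the $2p$ eigenvalues can be divided into $R$ groups as follows.
\begin{enumerate}
\item[(a)] Group $k$ has $p_k$ eigenvalues of $\bT$ and $p_k$ of $\tT$, where $N_k/4\le p_k\le CN_k$. They are at distance less than $40w_k$ from $c_k$.
\item[(b)] Let $\Delta_k(V)=\sum V(\tilde t_j)-\sum V(t_j)$, summed over group $k$. Then
\[
\Delta_k=d_k+\beta_k-\beta_{k-1},
\]
where $d_k,\beta_k$ are perturbations, $\beta_0=\beta_R=0$ and $\|d_k\|_{c_k,60w_k}\le C\ve_k$.
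\item[(c)] If $\beta_k\ne0$, then $c_{k+1}-c_k<20\max(w_k,w_{k+1})$. In that case, with $*\in\{k,k+1\}$ the index of the smaller width,
\[
\|\beta_k\|_{c_*,40w_*}\le C\min\{\sqrt{N_*},\ e^{CN_*}\ve_*\}.
\]
\end{enumerate}
\end{lem}

In (c), the disc of $\beta_k$ lies in $|z-c_j|\le60w_j$, and $N_*\le2N_j$, for both $j=k$ and $j=k+1$.

\medskip\noindent{\bf Proof.}
{\bf Step 1. Centres.} Let $N(x,r)$ count the eigenvalues of $\bT$ and $\tT$ in $[x-r,x+r]$. For $x>0$ put
\[
w(x)=\max\{r\ge0:\ N(x,r)\ge\Lambda^4nr^2/x^2\}.
\]
Then $w(x)\le2x/\Lambda^2$, and
\begin{equation}\label{growth}
N(x,r)\le\Lambda^4nr^2/x^2\quad\text{for }r\ge w(x),\text{ with equality at }r=w(x).
\end{equation}
The function $w$ is upper semicontinuous, and $w(x)\ge x/(\Lambda^2\sqrt n)$ wherever it is positive. So $\{w>0\}$ is compact, and it contains all the eigenvalues. Choose a point $x$ that maximizes $w$ on this set, delete $(x-10w(x),x+10w(x))$, and repeat on what is left. This gives finitely many centres $c_k$, with $w_k=w(c_k)$ and $|c_k-c_l|\ge10\max(w_k,w_l)$. The {\em core} $[c_k-w_k,c_k+w_k]$ contains exactly $N_k$ eigenvalues.

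Call $k$ and $k+1$ {\em linked} if $c_{k+1}-c_k<10(w_k+w_{k+1})$. We shall then cut at a point $x$ between them that is not an eigenvalue, with $2w_*\le|x-c_*|\le4w_*$. This cut has {\em anchor} $(c_*,w_*)$ and {\em top} $z_x=x+iw_*/2$. If they are not linked, $w$ vanishes on $[c_k+10w_k,c_{k+1}-10w_{k+1}]$, and we cut at both ends of this interval. We also cut at $c_1-10w_1$ and $c_R+10w_R$. These unlinked cuts have anchor $(x,0)$ and top $z_x=x$. For the moment, group $k$ consists of the eigenvalues between the two cuts next to $c_k$. They are at distance less than $20w_k$ from $c_k$.

\medskip\noindent{\bf Step 2. Local sizes.} Let $\Gamma(x,w)=\{z\in\mathbb C^+:\Im z\ge10^{-3}(w+|\Re z-x|)\}$. Define $\Gamma'(x,w)$ in the same way with $10^{-2}$. For $z\in\Gamma(x,w(x))$ we have
\[
\frac{|z|t}{|z-t|^2}\le C+\frac{Cx^2}{(w(x)+|t-x|)^2}.
\]
By \eqref{growth}, $\rho_j(z)\le C+C\Lambda^4n/j$. So these cones lie in $U^*_{C_2\Lambda^4n}$. With $d\mu=y^{-2}dx\,dy$, put
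\[
\ve_k^2=\int_{\Gamma(c_k,w_k)}\frac{w_k}y\,h^2\,d\mu+\sum_{(x,w)}\int_{\Gamma(x,w)\cap\{y\le2w_k\}}h^2\,d\mu,
\]
where the sum is over the anchors of the two cuts next to $c_k$.

Fix $z$, and let $I$ be the interval of radius $1000y$ around $\Re z$. If $z\in\Gamma(c_k,w_k)$, the core of $k$ lies in $I$. The cores are disjoint, so these $k$ have $\sum w_k/y\le1000$. If $z$ lies in a region of the second kind for $k$, then $w_k\ge y/2$, and $c_k$ is either in $I$ or the nearest centre on one side of $I$. There are at most $C$ such $k$. Hence $\sum\ve_k^2\le C\cD^2$.

Let $\Psi=\log(\tilde\chi/\chi)$, with $\Im\Psi=h$, and let $m=\Psi'$. If $z\in\Gamma'(x,w)$, the disc of radius $y/2$ around $z$ lies in $\Gamma(x,w)$. Since $h$ is harmonic,
\begin{equation}\label{harm}
|h(z)|+y|m(z)|+y^2|m'(z)|\le C\Big(\int_{|\zeta-z|\le y/2}h^2\,d\mu\Big)^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 3. The decomposition.} To a cut at $x$ attach the functional
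\[
\beta(V)=\frac1\pi\Im\int_x^{z_x}Vm\,dz-\frac1\pi V(x)h(z_x).
\]
Then $\beta(1)=-h(x)/\pi$ is an integer. At an unlinked cut, \eqref{harm} gives $|h(x)|\le C\cD<\pi$, so $\beta=0$. If $x<x'$ are the cuts next to $c_k$, the residue theorem gives $\Delta_k=d_k+\beta_k-\beta_{k-1}$, with
\[
\pi\,d_k(V)=\Im\int_{z_{x'}}^{z_x}Vm\,dz+V(x')h(z_{x'})-V(x)h(z_x).
\]
Clearly $d_k(1)=0$. Integrate up from $z_{x'}$ to height $w_k$, then across, and then down to $z_x$. On the vertical sides, subtract $V(x')$ and $V(x)$ from $V$. This replaces the two boundary terms by $V(x')h(x'+iw_k)-V(x)h(x+iw_k)$. If $|V|\le1$ on $|z-c_k|\le60w_k$, what is left of $V$ on the vertical sides is at most $Cy/w_k$. By \eqref{harm}, $|h|+y|m|\le C\ve_k$ on the whole path. So $|d_k(V)|\le C\ve_k$.

It remains to treat a linked cut. Rescale so that $c_*=0$ and $w_*=1$, and write $N=N_*$, $\ve=\ve_*$. Suppose the cut is to lie in $[2,4]$; the other side is symmetric. By \eqref{growth}, $[-r,r]$ contains at most $Nr^2$ eigenvalues for $r\ge1$.

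\medskip\noindent{\bf Step 4. A sharp cut when $\ve$ is exponentially small.} This is a minimum modulus argument of Cartan's type. Put $b=\Re\Psi(i)$. On $\Gamma'(0,1)$, \eqref{harm} gives $|h|+y|m|\le C\min(\ve\sqrt y,\cD)$, and hence
\[
|\Psi(z)-b|\le C\min\{\ve(1+|z|)^{1/2},\ \cD\log(2+|z|)\}.
\]
For small $\cD$, the rational function $\Phi=e^{-b}\tilde\chi/\chi-1$ therefore satisfies $|\Phi(z)|\le C\ve(1+|z|)$ there. This also holds on the whole boundary of $\mathcal S=\sinh\{|\Im\zeta|<\pi/8\}$, whose upper half lies in $\Gamma'(0,1)$. The product
\[
P(z)=\prod_{j=1}^p\tanh\{2(\operatorname{arcsinh}z-\operatorname{arcsinh}t_j)\}
\]
is bounded by one on $\mathcal S$ and cancels the poles of $\Phi$. By the maximum principle, $|\Phi P/(1+z^2)|\le C\ve$ on $\mathcal S$.

The rectangle $2\le x\le4$, $0\le y\le1/2$ lies in $\mathcal S$, and on it
\[
-\log|P(x+iy)|\le\sum_{|t_j|\le8}\big(C+\big|\log|x-t_j|\big|\big)+C\sum_{|t_j|>8}t_j^{-4}.
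\]
The average of the right side over $x$ is at most $CN$. So there are an absolute constant $C_3$ and a point $x\in[2,4]$, not an eigenvalue, such that $|\Phi|\le e^{C_3N}\ve$ on the segment $[x,z_x]$.

If $e^{C_3N}\ve\le1/2$, we cut at this $x$. As $\Psi-b$ is small at $z_x$, continuity gives $|\Psi-b|\le2e^{C_3N}\ve\le1$ on the segment. Thus the integer $\beta(1)$ vanishes. Integration by parts gives $\|\beta\|_{0,40}\le Ce^{C_3N}\ve\le C$, which is (c).

\medskip\noindent{\bf Step 5. A random cut otherwise.} Now let $e^{C_3N}\ve>1/2$. It suffices to achieve $\|\beta\|_{0,40}\le C\sqrt N$ and $\beta(1)=0$. Since $\ve\le C\cD$, we may assume that $N$ exceeds any given absolute constant.

For $z$ in the same rectangle, put $z_0=\Re z+i/2$. Summing over all $2p$ eigenvalues, we have
\[
|m(z)-m(z_0)-(z-z_0)m'(z_0)|\le\sum_t\frac1{|z-t||z_0-t|^2}.
\]
With \eqref{harm}, this shows that the area integral of $|m|$ over the rectangle is at most $CN$. Choose $x_-\in[2,9/4]$ and $x_+\in[15/4,4]$ with $\int_0^{1/2}|m(x_\pm+iy)|\,dy\le CN$. Place the cut at any $x\in(x_-,x_+)$. We take none of these three points to be an eigenvalue.

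In the manner of Ehrenpreis's cutoffs, we use a cutoff whose sharpness depends on the accuracy required:
\[
\phi(z)=\tfrac12\operatorname{erfc}\{\sqrt{2\log N}\,(z-3)\}.
\]
Recall that $|\operatorname{erfc}\zeta|\le|e^{-\zeta^2}|$ for $\Re\zeta\ge0$. So $|\phi|,|1-\phi|\le1+\sqrt N$ at height $1/2$. Also $|\phi|\le N^{-5/8}$ above $x_+$ and $|1-\phi|\le N^{-5/8}$ above $x_-$, up to that height. Let $\Delta=\sum_j(\delta_{\tilde t_j}-\delta_{t_j})$. By the residue theorem,
\begin{align*}
&\beta(V)+\int_{x_-}^{x_+}\big(\phi-1_{(-\infty,x)}\big)V\,d\Delta\\
&\qquad=\frac1\pi\Im\Big\{\int_{x_+}^{z_x}\phi Vm\,dz+\int_{z_x}^{x_-}(\phi-1)Vm\,dz\Big\}-\frac1\pi V(x)h(z_x),
\end{align*}
where the paths follow the two vertical segments and the line $y=1/2$. If $|V|\le1$ on $|z|\le40$, the right side is at most $C\sqrt N$ in modulus.

Now reassign each eigenvalue $t\in(x_-,x_+)$ independently: to the left group with probability $\phi(t)$, and to the right group otherwise. Add the resulting change of the left group to $\beta$, so that the identity in (b) remains true. The mean of the new $\beta$ is the functional just bounded. At most $16N$ points are involved, so its value at $z^j$ has standard deviation at most $4^{j+1}\sqrt N$. The $j$th coefficient of $V$ is at most $40^{-j}$. Hence some assignment has $\|\beta\|_{0,40}\le C\sqrt N$.

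After all cuts have been made, each group still contains its core and has $|\Delta_k(1)|\le C\sqrt{N_k}$. So it has at least $N_k/2-C\sqrt{N_k}$ eigenvalues of each matrix. For each random cut, move $|\beta(1)|\le C\sqrt{N_*}$ of these eigenvalues, taken from the appropriate matrix, from group $*$ to the other group. This makes $\beta(1)=0$. The points moved are within $20w_*$ of $c_*$, so the bound on $\beta$ persists. Each group gives away at most $N_k/4$ points. Thus (a) holds, the upper bound on $p_k$ coming from \eqref{growth}.\eprf

\subsubsection{The upper bound}

By (R1), it suffices to prove $H(g_t,g_{\tilde t})\le C\cD$, and we may assume $0<\cD\le c$. Apply Lemma~\ref{lemcut}. Increasing the $\ve_k$ slightly, we may take them positive. By an arbitrarily small change of the eigenvalues, absorbed in the $d_k$, we may also assume that all $2p$ of them are distinct.

Let $G_k$ index the eigenvalues of $\bT$ in group $k$, and label those of $\tT$ in the same way. Put $q_k=\lfloor p_k/4\rfloor$, so that $q_k+1\ge N_k/16$. Fix disjoint sets $Z_k^-,Z_k^+\subset G_k$ of size $q_k$, and define the signed density
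\begin{equation}\label{v}
v=\prod_k\cT_{Z_k^-}(-\beta_{k-1})\,\cT_{Z_k^+}(\beta_k)\ g_t .
\end{equation}
A nonempty subset of $G_k$ of size at least $q_k$ has at least $N_k/32$ elements. So, while the coordinates stay within $40w_k$ of $c_k$, every subset of size at least $q_k$ is $(C/\Lambda)$-adapted to the disc $|z-c_k|\le\Lambda w_k$.

We shall use two elementary facts. First, let $N\ge1$ and $E\le C\min\{\sqrt N,e^{CN}\ve\}$. If $\Lambda$ is a large enough absolute constant, then
\begin{equation}\label{small}
\alpha:=CNe^{CE^2}(C/\Lambda)^{N/32}E\quad\text{satisfies}\quad\alpha\le\ve,\quad\alpha E\le\ve^2 .
\end{equation}
Second, if $\|u\|_{\tilde g}\le\alpha$ and $H(g,\tilde g)\le E$, then taking $\varphi=u/\sqrt{g\tilde g}$ gives
\begin{equation}\label{rebase}
u=\varphi g+r,\qquad\|\varphi\|_{L^2(g)}\le\alpha,\qquad\|r\|_1\le\alpha E .
\end{equation}
Say that a signed density $u$ of total mass one is {\em $\ve$-close} to $g$ if $u-g=\varphi g+r$ with $\|\varphi\|_{L^2(g)}\le C\ve$ and $\|r\|_1\le C\ve^2$. A probability density within Hellinger distance $\ve$ of $g$ is $\ve$-close to it, since $u-g=2\sqrt g(\sqrt u-\sqrt g)+(\sqrt u-\sqrt g)^2$.

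\medskip\noindent{\bf Step 1. One cut.} Let $B=Z_k^+\cup Z_{k+1}^-$. We claim that
\[
\cT_{Z_k^+}(\beta_k)\cT_{Z_{k+1}^-}(-\beta_k)\,g_t^B\quad\text{is $(\ve_k+\ve_{k+1})$-close to }g_t^B .
\]
We may assume $\beta_k\ne0$. Integrate \eqref{transfer} with $\beta=\beta'=0$ and $f=\beta_k$. Since $\min(q_k,q_{k+1})+1\ge N_*/32$, the claim follows from Lemma~\ref{lemT}(b) and \eqref{small}.

\medskip\noindent{\bf Step 2. One group.} Put $\bar\ve_k=\ve_{k-1}+\ve_k+\ve_{k+1}$, with $\ve_0=\ve_{R+1}=0$. We claim that
\begin{equation}\label{group}
\cT_{Z_k^-}(-\beta_{k-1})\cT_{Z_k^+}(\beta_k)\,g_t^{G_k}\quad\text{is $\bar\ve_k$-close to }g_{\tilde t}^{G_k}.
\end{equation}
We omit $G_k$ from the notation and take all norms on the disc $|z-c_k|\le\Lambda w_k$. Let $E=C\min\{\sqrt{N_k},e^{CN_k}\bar\ve_k\}$. By Lemma~\ref{lemcut}, $E$ bounds $\|\beta_{k-1}\|$, $\|\beta_k\|$ and $\|\Delta_k\|_{c_k,60w_k}$.

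Take the path of Lemma~\ref{lempath} from $\tilde t$ to $t$. It has $\int\|\dot\nu_s\|ds\le E$. By \eqref{exact} and Lemma~\ref{lemT}(a), this integral over any part of the path bounds the Hellinger distance between the endpoints of that part.

Let $b$ be the point at which the pieces with more than $q_k$ moving coordinates end. These pieces have $\int\|\dot\nu_s\|ds\le2(400/\Lambda)^{q_k+1}E\le\bar\ve_k$. So $H(g_b,g_{\tilde t})\le\bar\ve_k$. If $q_k=0$, then $b=t$ and \eqref{group} is proved. Otherwise, along the rest of the path put
\[
\beta_s=\beta_k-\beta_{k-1}-(\nu_s-\nu_{\rm end}),
\]
where $\nu_{\rm end}$ corresponds to $t$. Then $\|\beta_s\|\le3E$. At the point $b$ it equals $-d_k+\nu_{\rm start}-\nu_b$, which has norm at most $C\bar\ve_k$. Fix any $Z\subset G_k$ of size $q_k$. By Lemma~\ref{lemT}(a) and \eqref{rebase}, $\cT_Z(\beta_s)g_b$ is $\bar\ve_k$-close to $g_{\tilde t}$.

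We now deform this signed density into the left side of \eqref{group}. Before each remaining piece, transfer $\beta_s$ to a new set of size $q_k$, disjoint from the current set and from the moving coordinates. Then perform the compensated motion along the piece. At the end of the path, the current set carries $\beta_k-\beta_{k-1}$. Transfer this to a set of size $q_k$ disjoint from the current one and from $Z_k^\pm$, and from there to $Z_k^+$. Finally transfer $-\beta_{k-1}$ to $Z_k^-$. All these sets exist because $4q_k\le p_k$.

There are at most $p_k+3$ transfers. By \eqref{transfer}, \eqref{motion} and Lemma~\ref{lemT}(b), the total change is an integral of signed densities $u_s$ with
\[
\int\|u_s\|_{g_{b(s)}}\,ds\le CN_ke^{CE^2}(C/\Lambda)^{q_k+1}E .
\]
Every $g_{b(s)}$ is within Hellinger distance $E$ of $g_{\tilde t}$. So \eqref{rebase} and \eqref{small} prove \eqref{group}. We now fix $\Lambda$.

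\medskip\noindent{\bf Step 3. Products.} Suppose $u_i$ is $\ve_i$-close to $g_i$, where $\ve^2=\sum\ve_i^2\le1$. Then $\bigotimes u_i$ is $\ve$-close to $\bigotimes g_i$. To see this, move a multiple of $g_i$ from one term to the other, so that $\int\varphi_ig_i=0$; this at most doubles $\|r_i\|_1$. The function $\prod(1+\varphi_i)-1$ has squared $L^2$ norm at most $\prod(1+C\ve_i^2)-1\le C\ve^2$. Every partial product of the $1+\varphi_i$ has $L^1$ norm at most $C$. So the terms containing some $r_i$ have total $L^1$ norm at most $C\{\prod(1+\|r_i\|_1)-1\}\le C\ve^2$.

Closeness is preserved by Markov kernels, and the kernels in (R2) commute with differentiation in the parameter. Collect the factors of \eqref{v} by cuts, with the unused indices forming one more block. Step 1 then shows that $v$ is $\cD$-close to $g_t$. Collect them by groups instead. Step 2 then shows that $v$ is $\cD$-close to $g_{\tilde t}$.

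Finally put $\psi=(g_t-g_{\tilde t})/(g_t+g_{\tilde t})$ and $J=\int\psi^2(g_t+g_{\tilde t})$. Since $|\psi|\le1$,
\[
J=\int\psi(v-g_{\tilde t})-\int\psi(v-g_t)\le C\cD\sqrt J+C\cD^2 .
\]
Hence $H(g_t,g_{\tilde t})^2\le J\le C\cD^2$. This completes the proof of Theorem~\ref{thm2}.\eprf

\subsection{Proof of Proposition \ref{propL}}

The first claim follows from $\rho_k\le\kappa^*/k$. For the second, $\kappa$ is additive over the families, while $\kappa^*$ is at least its value for each family. So it suffices to treat one family. In case (a), $\kappa=\kappa^*$.

In case (b), let there be $N$ points with smallest gap $\eta$, and let $d$ be their distance from $z$. The $k$th nearest point is at a distance between $\max\{d,(k-1)\eta/2\}$ and $d+(k-1)K\eta$. So $\rho_k$ is comparable, with constants depending on $K$, to a fixed multiple of $\{d+(k-1)\eta\}^{-2}$. Put $k_0=\min\{N,\lceil d/\eta\rceil\}$. The sum of these numbers is at most $Ck_0/d^2$, and $k_0$ times the $k_0$th of them is at least $k_0/(4d^2)$.\eprf

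\subsection{Proof of Corollary \ref{cor1}}

Take $\gS_2=\mathbf I$, and let $\gS_1$ have the prescribed spectrum and Haar distributed eigenvectors. The likelihood ratio of the two resulting mixtures depends only on the eigenvalues of $\bB_1$. Let $C$ be the constant in \eqref{upper}. If $n\ge p$ and $CLn<n_0$, the total variation distance between the mixtures is at most $C\cD_{CLn}<Cc_0$. For $c_0=1/(2C)$, the two error probabilities of any test then add up to at least $1/2$. This proves the lower bound.

By \eqref{Q}, $M_{sr}\ge\sqrt s\,M_r$ for $s\ge1$. Lemma~\ref{lemM} gives $M_{32n_0}\ge cc_0$. So $M_{n/C_1}\ge7$ once $n\ge Cn_0$, and the error probabilities of Algorithm 1 are then at most $4/49<1/10$.\eprf

\end{document}
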